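\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}

\begin{document}

\title{On integrals and cosemisimplicity of twisted Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aljadeff, Etingof, Gelaki and
Nikshych on twists of a finite-dimensional unimodular Hopf algebra $H$.
It covers their formulas for the integrals on $H^J$, the preservation of
cosemisimplicity, and the version for two different twists $L,J$. All three
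come from one observation: the classical pairing
$x\ot y\mapsto\lambda(xS(y))$ is carried over to the twisted coalgebra by
the substitution $X\mapsto LXJ^{-1}$ in $H\ot H$.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we simplify the proof of the main result of Aljadeff, Etingof,
Gelaki and Nikshych \cite{AEGN}. Let $H$ be a finite-dimensional unimodular
Hopf algebra with a non-zero left integral $\lambda\in H^*$, and let $J$ be a
twist for $H$. The result has three parts
\cite[Theorem 3.4, Corollary 3.6, Theorem 3.13]{AEGN}. The integrals on $H^J$
are translates of those on $H$ by explicit elements $u_J^{\pm1}$. If $H$ is
cosemisimple, then so is $H^J$, in any characteristic. More generally, so is
the coalgebra $H^{(L,J)}$ with comultiplication $h\mapsto L^{-1}\Delta(h)J$,
where $L$ is a second twist. The classification theorems of \cite{AEGN} in
positive characteristic are applications of this result.

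In \cite{AEGN} the first and the third parts are proved by two separate
computations. They rest on a formula for the coproduct of the element
$Q_J=S(J^{(1)})J^{(2)}$ and on a list of auxiliary identities for $J$
\cite[Lemma 2.4]{AEGN}. Yang \cite{Y} extended the first computation to
multiplier Hopf algebras.

The shortest route that we know from the literature has three steps. First,
one finds the integrals on $H^J$ with the help of a two-sided integral
$\Lambda\in H$ and the theory of integrals for $H^J$; see Chen and Kerler
\cite[Lemma 5.5]{CK}, and \cite[Section 4]{WL} for the relevant identity
$\Delta^J(\Lambda)=Q_J^{-1}\Lambda\1\ot\Lambda\2Q_J$. Second, one computes
$\lambda(u_J)$ to see that $H^J$ is cosemisimple. Third, one passes to two
twists by the Maschke theorem for crossed products of Blattner and Montgomery
\cite{BM}, as in \cite[Remark 3.16]{AEGN}.

We replace these three steps by one argument, about as long as the first step
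alone. Instead of the integral, we twist the pairing
$\beta(x\ot y)=\lambda(xS(y))$, by the rule
\[
\psi(X)=\beta(LXJ^{-1}),\qquad X\in H\ot H.
\]
The twist equation shows directly that $\psi$ is compatible with the new
comultiplication in the same way as $\beta$ is with the old one
(Proposition~\ref{transport}). Cosemisimplicity then comes from the
cancellation $\psi(L^{-1}\Delta(h)J)=\beta(\Delta(h))$. For $L=J$, the two
integrals on $H^J$ are $\psi(-\ot1)$ and $\psi(1\ot-)$. We need neither
$\Delta(Q_J)$, nor the auxiliary identities, nor the existence or uniqueness
of integrals on $H^J$, nor crossed products. The element $Q_J$ serves only to
write the answer in its familiar form.

The pairing $\beta$ is classical, cf.\ Larson \cite{L}, and its invariance
under $H$ is related to the work of Ardizzoni, Menini and \c{S}tefan
\cite{AMS, A} (see Remark~\ref{categorical}). Written out explicitly, $\psi$
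is the pairing already used in \cite{AEGN}. Our contribution is the
description of it displayed above, and the proof that results.

\section{Preliminaries}

We work over an arbitrary field $k$. Let $H$ be a Hopf algebra with
comultiplication $\Delta(h)=h\1\ot h\2$, counit $\eps$ and antipode $S$. We
denote by $\Delta_1=\Delta\ot\id$ and $\Delta_2=\id\ot\Delta$ the two algebra
maps $H^{\ot2}\to H^{\ot3}$. For $X\in H^{\ot 2}$ we put $X_{12}=X\ot1$ and
$X_{23}=1\ot X$.

\begin{definition}
An invertible $J\in H\ot H$ is called a {\em twist} if
$(\eps\ot\id)(J)=(\id\ot\eps)(J)=1$ and
\begin{equation}\label{twist}
\Delta_1(J)J_{12}=\Delta_2(J)J_{23}.
\end{equation}
We write $\widehat J$ for the common value of the two sides.
\end{definition}

For two twists $L,J$, the space $H$ with the counit $\eps$ and the
comultiplication
\[
\widetilde\Delta(h)=L^{-1}\Delta(h)J
\]
is a coalgebra, denoted by $H^{(L,J)}$. When $L=J$, the multiplication of $H$
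makes it a Hopf algebra, denoted by $H^J$. Write $J=J^{(1)}\ot J^{(2)}$ and
$J^{-1}=J^{-(1)}\ot J^{-(2)}$, omitting the summation signs. It is a standard
part of this construction \cite[Section 2.3]{Maj} that the elements
\[
Q_J=S(J^{(1)})J^{(2)},\qquad Q_J^{-1}=J^{-(1)}S(J^{-(2)})
\]
are inverse to each other. Following \cite{AEGN}, set $u_J=Q_J^{-1}S(Q_J)$.

\begin{definition}
A pairing $b:C\ot C\to k$ on a coalgebra $C$ is {\em balanced} if
\begin{equation}\label{balanced}
x\1\,b(x\2\ot y)=b(x\ot y\1)\,y\2,\qquad x,y\in C.
\end{equation}
A pairing $b$ on the Hopf algebra $H$ is {\em invariant} if
\begin{equation}\label{invariant}
b(\Delta(g)X\Delta(h))=\eps(g)\,b(X)\,\eps(h),\qquad g,h\in H,\ X\in H\ot H.
\end{equation}
\end{definition}

\begin{remark}\label{separable}
If a finite-dimensional coalgebra $C$ has a balanced pairing $b$ with
$b(x\1\ot x\2)=\eps(x)$ for all $x$, then $C$ is cosemisimple. Indeed, view
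$b$ as an element of $C^*\ot C^*$. The two conditions say that
$(a\ot1)b=b(1\ot a)$ for all $a\in C^*$ and that multiplication sends $b$ to
$1$. So the algebra $C^*$ is separable, and hence semisimple
\cite[Chapter 10]{Pi}.
\end{remark}

Functionals $\lambda,\rho\in H^*$ are a {\em left} and a {\em right integral
on $H$}, respectively, if $h\1\lambda(h\2)=\lambda(h)1$ and
$\rho(h\1)h\2=\rho(h)1$ for all $h$. We call $H$ {\em unimodular} if there is
a non-zero $\Lambda\in H$ with $h\Lambda=\Lambda h=\eps(h)\Lambda$ for all
$h$. This forces $H$ to be finite-dimensional \cite{Sw}.

We use the following classical facts about a finite-dimensional Hopf algebra
$H$ (\cite{LS}; see also \cite[Chapter 2]{M}). The antipode is bijective. The
spaces of left and of right integrals on $H$ are one-dimensional. If
$\lambda\ne0$ is a left integral, then $\lambda\circ S$ is a non-zero right
integral, the form $\lambda(xy)$ is non-degenerate, and $H$ is cosemisimple if
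and only if $\lambda(1)\neq0$.

The next lemma does not involve twists and is known; part (ii) is due to
Radford \cite[Theorem 3]{R}. We include a proof for completeness.

\begin{lemma}\label{beta}
Let $\lambda$ be a non-zero left integral on $H$, and let
$\beta(x\ot y)=\lambda(xS(y))$.
\begin{enumerate}
\item[(i)] The pairing $\beta$ is balanced.
\item[(ii)] If $H$ is unimodular, then $\lambda(ax)=\lambda(xS^2(a))$ for all
$a,x\in H$.
\item[(iii)] If $H$ is unimodular, then $\beta$ is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The definition of a left integral, applied to $xS(y\1)$, gives
\[
\lambda(xS(y\1))\,y\2=x\1S(y\2)\,\lambda(x\2S(y\1))\,y\3
=x\1\,\lambda(x\2S(y)).
\]

(ii) We have $\lambda(x\Lambda)=\eps(x)\lambda(\Lambda)$, so by non-degeneracy
we may scale $\Lambda$ to have $\lambda(\Lambda)=1$. Part (i) with $x=\Lambda$
reads $\Lambda\1\lambda(\Lambda\2S(y))=y$. Hence the map $H^*\to H$,
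$f\mapsto\Lambda\1f(\Lambda\2)$, is surjective, and therefore injective. It
sends the functional $x\mapsto\lambda(xS^2(a))$ to $S(a)$. It does the same to
$x\mapsto\lambda(ax)$, since
\[
\Lambda\1\lambda(a\Lambda\2)=S(a\1)\,a\2\Lambda\1\,\lambda(a\3\Lambda\2)
=S(a\1)\,\lambda(a\2\Lambda)=S(a).
\]

(iii) By (ii), the value of $\beta$ on $\Delta(g)(x\ot y)\Delta(h)$ is
\[
\lambda\bigl(g\1xh\1S(h\2)S(y)S(g\2)\bigr)
=\eps(h)\,\lambda\bigl(xS(y)S(g\2)S^2(g\1)\bigr),
\]
and $S(g\2)S^2(g\1)=S(S(g\1)g\2)=\eps(g)1$.
\end{proof}

\section{Twisting of invariant pairings}

The following proposition is the key step. Its proof uses no antipode, no
integrals and no finiteness assumption.

\begin{proposition}\label{transport}
Let $b$ be an invariant balanced pairing on $H$, and let $L,J$ be twists for
$H$. Then $\widetilde b(X):=b(LXJ^{-1})$ is a balanced pairing on $H^{(L,J)}$.
\end{proposition}

\begin{proof}
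For every $Z\in H^{\ot3}$ we have
\begin{equation}\label{contract}
\begin{split}
(\id\ot\widetilde b)(\widehat L^{-1}Z\widehat J)
&=(\id\ot b)\bigl(\Delta_2(L^{-1})\,Z\,\Delta_2(J)\bigr)=(\id\ot b)(Z),\\
(\widetilde b\ot\id)(\widehat L^{-1}Z\widehat J)
&=(b\ot\id)\bigl(\Delta_1(L^{-1})\,Z\,\Delta_1(J)\bigr)=(b\ot\id)(Z).
\end{split}
\end{equation}
In the first line, $\widehat L$ and $\widehat J$ are expressed by the right
side of \eqref{twist}, and the definition of $\widetilde b$ cancels
$L_{23}^{-1}$ and $J_{23}$. Then \eqref{invariant} replaces
$\Delta_2(L^{-1})$ and $\Delta_2(J)$ by $(\id\ot\eps)(L^{-1})=1$ and
$(\id\ot\eps)(J)=1$. The second line is obtained in the same way from the left
side of \eqref{twist}.

Now let $X\in H\ot H$, and write $X=L^{-1}YJ$. By the definition of
$\widetilde\Delta$,
\[
(\widetilde\Delta\ot\id)(X)=\widehat L^{-1}\Delta_1(Y)\widehat J,\qquad
(\id\ot\widetilde\Delta)(X)=\widehat L^{-1}\Delta_2(Y)\widehat J.
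\]
Using \eqref{contract} and the fact that $b$ is balanced, we get
\[
(\id\ot\widetilde b)(\widetilde\Delta\ot\id)(X)=(\id\ot b)\Delta_1(Y)
=(b\ot\id)\Delta_2(Y)=(\widetilde b\ot\id)(\id\ot\widetilde\Delta)(X).
\]
This is \eqref{balanced} for $\widetilde b$ and $H^{(L,J)}$.
\end{proof}

\begin{remark}\label{categorical}
The proposition has a categorical meaning, which is not needed below. The
coalgebra $H$ lies in the monoidal category of $H$-bimodules, and
\eqref{invariant} says that $b$ is a morphism in this category. The pair
$(L,J)$ defines a monoidal structure on the forgetful functor to vector
spaces. This functor takes $H$ to $H^{(L,J)}$ and $b$ to $\widetilde b$, and
like any monoidal functor it preserves \eqref{balanced}. The link between
coseparability of $H$ in the category of bimodules and ad-invariant integrals
is due to Ardizzoni, Menini and \c{S}tefan \cite{AMS}; see also \cite{A}.
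\end{remark}

\section{Integrals and cosemisimplicity in the unimodular case}

Let $H$ be unimodular, let $\lambda$ and $\beta$ be as in Lemma~\ref{beta},
and let $L,J$ be twists for $H$. By that lemma and
Proposition~\ref{transport},
\[
\psi(X):=\beta(LXJ^{-1})
\]
is a balanced pairing on $H^{(L,J)}$. We read off all the results from it.

\begin{theorem}[{\cite[Theorem 3.4]{AEGN}}]\label{integrals}
Suppose that $J$ is a twist for a finite-dimensional unimodular Hopf algebra
$H$, that $\lambda\neq0$ is a left integral on $H$, and that $\rho\neq0$ is a
right integral on $H$. Then
\[
\lambda_J(h)=\lambda(hu_J)\qquad\text{and}\qquad\rho_J(h)=\rho(u_J^{-1}h)
\]
define a non-zero left integral and a non-zero right integral on $H^J$,
respectively.
\end{theorem}

\begin{proof}
Take $L=J$, so that $\widetilde\Delta(1)=1\ot1$. Setting $y=1$ in
\eqref{balanced} shows that $\psi(-\ot1)$ is a left integral on $H^J$. Setting
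$x=1$ shows that $\psi(1\ot-)$ is a right integral.

It remains to evaluate them. We may assume that $\rho=\lambda\circ S$. By
Lemma~\ref{beta}(ii),
\[
\psi(x\ot y)=\lambda\bigl(J^{(1)}xQ_J^{-1}S(y)S(J^{(2)})\bigr)
=\lambda\bigl(xQ_J^{-1}S(y)S(Q_J)\bigr).
\]
Thus $\psi(h\ot1)=\lambda(hu_J)$, and by Lemma~\ref{beta}(ii) again,
\[
\psi(1\ot h)=\lambda\bigl(S(h)S(Q_J)S^2(Q_J^{-1})\bigr)
=\rho\bigl(S(Q_J^{-1})Q_Jh\bigr)=\rho(u_J^{-1}h).
\]
Both functionals are non-zero, because $u_J$ is invertible.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.13]{AEGN}}]\label{two twists}
If $H$ is finite-dimensional, unimodular and cosemisimple, then the coalgebra
$H^{(L,J)}$ is cosemisimple for all twists $L,J$.
\end{theorem}

\begin{proof}
Scale $\lambda$ so that $\lambda(1)=1$. Then
$\psi(\widetilde\Delta(h))=\beta(\Delta(h))=\eps(h)$, and
Remark~\ref{separable} applies.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.6]{AEGN}}]\label{stable}
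Twisting preserves the class of cosemisimple unimodular Hopf algebras.
\end{corollary}

\begin{proof}
Take $L=J$ in Theorem~\ref{two twists}. Unimodularity depends only on the
multiplication and the counit, which do not change.
\end{proof}

\begin{example}
Let $H=k[G]$ for a finite group $G$, and let $\lambda$ be the coefficient of
the identity element. Then $\beta(g\ot h)=\delta_{g,h}$ for $g,h\in G$, and
this pairing is visibly balanced and invariant. So the cosemisimplicity of
$k[G]^J$ follows from Proposition~\ref{transport} and Remark~\ref{separable}
alone, even when the characteristic of $k$ divides $|G|$.
\end{example}

\begin{remark}
When $L=1\ot1$, the proof of Proposition~\ref{transport} uses
\eqref{invariant} only for $g=1$. The pairing $\beta$ has this property
whether or not $H$ is unimodular. Hence $H^{(1,J)}$ is cosemisimple for every
finite-dimensional cosemisimple $H$. This recovers the case of the theorem of
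Blattner and Montgomery that is discussed in
\cite[Remarks 3.15 and 3.16]{AEGN}.
\end{remark}

\begin{remark}
To see that $\psi$ is balanced, we used unimodularity and finite dimension
only through the identity in Lemma~\ref{beta}(ii). So $\psi$ is balanced, and
$\lambda_J$ is a left integral on $H^J$, for any Hopf algebra with a left
integral satisfying that identity; compare \cite[Theorem 2.8]{Y}. On the other
hand, our argument does not decide whether twisting preserves cosemisimplicity
of all finite-dimensional Hopf algebras, as expected in
\cite[Remark 3.9]{AEGN}.
\end{remark}

\end{document}
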